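\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Hess}{Hess}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\AC}{\mathcal{AC}^+}
\newcommand{\Sp}{\mathrm{Sp}(2n)}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dbar}{\bar\partial}

\title{Scalar curvature and hyperk\"ahler reduction:\\
short proofs and explicit solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
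\noindent Scarpa and Stoppa extended the moment map picture for scalar
curvature to a hyperk\"ahler reduction, and solved the resulting equations on
certain ruled surfaces with no constant scalar curvature K\"ahler metric. We
give short, self-contained proofs of their theorems. The hyperk\"ahler condition
is read off from one diagonal Hessian. On the ruled surfaces, symmetry solves the
complex equation and a quadrature solves the real one. This replaces the
adiabatic limit, and it also produces Higgs fields compatible with the metric.
\end{abstract}

\section{Introduction}

Let $(M,\omega_0)$ be a compact K\"ahler manifold of complex dimension $n$, and
let $\J$ be the space of almost complex structures compatible with $\omega_0$,
with its natural K\"ahler form $\Omega$. By the work of Fujiki \cite{F} and
Donaldson \cite{D1}, the action of $\mathcal G=\mathrm{Ham}(M,\omega_0)$ on $\J$
has the moment map
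\[
\mu_J(h)=\int_M2\,(s(g_J)-\hat s)\,h ,
\]
where $s$ is the Hermitian scalar curvature and $\hat s$ is its average. Its
integrable zeroes are the constant scalar curvature K\"ahler (cscK) metrics.

In gauge theory, passing from a K\"ahler reduction to the cotangent bundle leads
to Hitchin's equations \cite{H}. Donaldson \cite{D2} took the same step for $\J$
when $M$ is a curve (see also \cite{T}), and Scarpa and Stoppa \cite{SS1} did so
in every dimension. We give simpler proofs of the main results of \cite{SS1},
without using any of its lemmas.

Write a point of $T^*\J$ as $(J,\alpha)$ and put $A=\Re\alpha^\intercal$. This is
a $g_J$-symmetric endomorphism of $TM$ which anticommutes with $J$. On the
neighbourhood $\mathcal U=\{A^2<1\}$ of the zero section define
\begin{equation}\label{defs}
S=\sqrt{1-A^2},\qquad B=A(1+S)^{-1},\qquad \rho=\tfrac12\Tr F(A^2),
\end{equation}
where $F(\delta)=1-\sqrt{1-\delta}+\log\frac{1+\sqrt{1-\delta}}2$. The first two
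statements are Theorems 1.1 and 1.2 of \cite{SS1}.

\begin{theorem}\label{HK}
Regard $\J$ as the space of sections of a bundle with fibre $\Sp/\mathrm U(n)$.
The Biquard--Gauduchon metric near the zero section of $T^*(\Sp/\mathrm U(n))$
induces a $\mathcal G$-invariant hyperk\"ahler structure on $\mathcal U$. Its
complex symplectic form is the canonical form $\bm\Theta$, and its first K\"ahler
form is $\bm{\Omega_I}=\pi^*\Omega+\int_Mdd^c\rho$.
\end{theorem}

\begin{theorem}\label{Ham}
The action of $\mathcal G$ on $\mathcal U$ is Hamiltonian for $\bm\Theta$ and for
$\bm{\Omega_I}$, with moment maps
\[
\mathfrak m_{\bm\Theta}(h)=-\frac12\int_M\Tr(\alpha^\intercal\Lie_{X_h}J),\qquad
\mathfrak m_{\bm{\Omega_I}}(h)=\mu_J(h)+\int_Md^c\rho\,(\Lie_{X_h}J,\Lie_{X_h}\alpha).
\]
\end{theorem}

In \cite{SS1} the real moment map is made explicit separately for curves and for
surfaces (Theorems 1.3 and 1.4 there). Both cases follow from one formula, which
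was found in an equivalent form in \cite{SS2}.

\begin{theorem}\label{explicit}
Let $J$ be integrable. Under the $L^2$ pairing,
$\mathfrak m_{\bm{\Omega_I}}=2(s-\hat s)+\dv X$, where
\begin{equation}\label{X}
X=-\grad\rho+2\Re\big(g(\nabla^aA^{0,1},B^{1,0})\,\partial_a\big)+\nabla^*S .
\end{equation}
Moreover $\mathfrak m_{\bm\Theta}$ vanishes exactly when $\dv\dbar^*A^{1,0}=0$.
\end{theorem}

The cases $n=1,2$ are written out in Section \ref{sec:low}, where we also correct
a constant in the printed formula for $n=2$.

Now fix $J$ and a K\"ahler class. The \emph{HcscK equations} for a metric $g$ in
the class and a Higgs field $A^{1,0}\in\mathcal A^{0,1}(T^{1,0}M)$ are
\begin{equation}\label{HcscK}
2\,(s(g)-\hat s)+\dv X=0,\qquad \dv\dbar^*A^{1,0}=0 .
\end{equation}
The field $A=A^{1,0}+A^{0,1}$ is \emph{compatible} if it is $g$-symmetric. The
existence theorem of \cite{SS1} uses incompatible fields with $A^2=0$, and treats
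two extensions of $X$ to such fields. Put
$Y=2\Re\big(g(\nabla^aA^{0,1},A^{1,0})\partial_a\big)$. There are then three
versions of \eqref{HcscK}:
\begin{itemize}
\item[(a)] $A$ is compatible, $A^2<1$, and $X$ is given by \eqref{X};
\item[(b)] $A^2=0$ and $X=\frac12Y$;
\item[(c)] $A^2=0$ and
$X=\big(Y-\frac12\grad\|A^{1,0}\|^2\big)\big/\big(1+\sqrt{1-\kappa\|A^{1,0}\|^2}\,\big)$,
for a fixed $\kappa>0$.
\end{itemize}

\begin{theorem}\label{ruled}
Let $\Sigma$ be a compact hyperbolic curve. Give
$M=\mathbb P(\mathcal O\oplus T\Sigma)$ the K\"ahler class
$[\pi^*\omega_\Sigma]+m\,c_1(\mathcal O(1))$, $m>0$.
\begin{itemize}
\item[(i)] Versions {\rm(a)} and {\rm(b)} of \eqref{HcscK} have solutions for
every $m>0$, and version {\rm(c)} has solutions for all small $m$.
\item[(ii)] For all small $m$, each version has a solution with $\dbar A^{1,0}=0$.
\end{itemize}
\end{theorem}

These classes contain no cscK metric \cite{Sz}. Theorem 1.5 of \cite{SS1} asserts
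existence for small $m$ in versions (b) and (c), with $\kappa=\frac12$, so it is
contained in (i). Its proof there, and again in \cite{Sc1}, goes through
approximate solutions and a quantitative inverse function theorem. We instead let
the length of the Higgs field be a free function, and obtain (i) by integrating
explicit functions of one variable.

The Higgs field of \cite{SS1} is also $\dbar$-closed, although the theorem does
not ask for this. Part (ii) recovers that property, using only the ordinary
implicit function theorem. The solutions in version (a) appear to be new. Those
from (ii) are both compatible and $\dbar$-closed, as required in \cite{Sc2}.

Several ingredients are borrowed. The function $\rho$, and the idea of testing it
at diagonal points, are due to Biquard and Gauduchon \cite{BG}. Its expression as
a trace appears in \cite{SS2}. Integrating over $M$ and using invariant
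primitives follows \cite{D2,SS1}. The metrics on the ruled surface, and the
tensor $E$ below, are those of \cite{SS1}. Higgs fields that are not
$\dbar$-closed are used in \cite{SS2}, whose toric equation is an analogue of our
equation \eqref{ODE}.

Section \ref{sec:prelim} constructs the metric on the model fibre. Section
\ref{sec:red} proves Theorems \ref{HK}--\ref{explicit}, and Section \ref{sec:low}
specialises to curves and surfaces. Section \ref{sec:ruled} proves Theorem
\ref{ruled}.

\section{Preliminary results}\label{sec:prelim}

\subsection{Notation and conventions}

We set $g_J=\omega_0(\cdot,J\cdot)$, $X_h=J\grad h$ and $\Delta=-\dv\grad$.
Integrals over $M$ are taken against $\omega_0^n/n!$. On a complex manifold with
complex structure $I$ we have $d^c\rho=-d\rho\circ I$, so
$dd^c=2i\partial\dbar$. For an endomorphism field $Q$ and an orthonormal frame
$e_j$, put $\nabla^*Q=-\sum(\nabla_{e_j}Q)e_j$. We regard $\nabla V$ as the
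endomorphism $v\mapsto\nabla_vV$, so that
\begin{equation}\label{Lie}
\Lie_VQ=\nabla_VQ+Q\circ\nabla V-\nabla V\circ Q .
\end{equation}
The component $A^{1,0}$ maps $T^{0,1}$ to $T^{1,0}$, its conjugate is $A^{0,1}$,
and $\alpha^\intercal=2A^{0,1}$.

\subsection{The Siegel disc}

Let $\AC=\Sp/\mathrm U(n)$ be the space of compatible complex structures on
$\mathbb R^{2n}=\mathbb C^n$. It has an invariant K\"ahler structure
$\omega_{\AC}$, with metric $\frac12\Tr\dot J^2$ and complex structure
$\dot J\mapsto J\dot J$. The real part of a covector $\alpha$ is
$\dot J\mapsto\frac12\Tr(A\dot J)$.

We recall the classical model \cite{Si}. The space $\AC$ is the disc of symmetric
complex matrices $Z$ with $P=1-Z\bar Z>0$. At $Z=0$ we have $J=i$ and
$\dot Jv=2\dot Z\bar v$, so the metric there is $4\sum_{j,k}|\dot Z_{jk}|^2$. The
stabiliser $\mathrm U(n)$ acts by $Z\mapsto UZU^\intercal$. The element
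\[
Z'\mapsto P^{-1/2}(Z'+Z)(1+\bar ZZ')^{-1}\bar P^{1/2}
\]
of $\Sp$ sends $0$ to $Z$, with differential
$\dot Z\mapsto P^{1/2}\dot Z\bar P^{1/2}$.

Write covectors as $\Tr(W\,dZ)$ with $W$ symmetric. The canonical form is then
$\Theta=\sum_{j,k}dZ_{jk}\wedge dW_{jk}$. At $Z=0$ we have
$Av=\frac12\bar W\bar v$, so multiplying $W$ by $i$ replaces $A$ by $-JA$. The
element above pulls $(Z,W)$ back to $(0,\bar P^{1/2}WP^{1/2})$. Hence the
invariant function $\rho$ of \eqref{defs} is
\begin{equation}\label{rhoZW}
\rho(Z,W)=\Tr F\big(\tfrac14\,WP\,\bar W\bar P\big).
\end{equation}

\subsection{The metric of Biquard and Gauduchon}

The next result is a special case of the theorem of \cite{BG}. We prove it
directly.

\begin{proposition}\label{fibre}
On $\mathcal V=\{A^2<1\}\subset T^*\AC$, the forms
$\omega_I=\pi^*\omega_{\AC}+dd^c\rho$ and $\omega_J+i\omega_K=\Theta$ define an
$\Sp$-invariant hyperk\"ahler structure.
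\end{proposition}

\begin{proof}
The three forms are closed and invariant. By transitivity and Takagi's
factorisation of symmetric matrices, it is enough to check the quaternionic
relations at a point with $Z=0$ and $W$ real and diagonal. Put
$\delta_j=W_{jj}^2/4$ and $s_j=\sqrt{1-\delta_j}$. Since
$F'(\delta)=\frac12(1+\sqrt{1-\delta})^{-1}$, the function
$G(\delta)=\delta F'(\delta)$ satisfies $G(\delta_j)=\frac12(1-s_j)$.

The function \eqref{rhoZW} is even in $Z$, so its Hessian has no mixed terms. Its
quadratic part in $Z$ is
\[
-\tfrac14\Tr\Big(F'(\tfrac14W\bar W)\,(WZ\bar Z\bar W+W\bar W\bar ZZ)\Big)
=-\sum_{j,k}\big(G(\delta_j)+G(\delta_k)\big)|Z_{jk}|^2 .
\]
In the $W$ directions, the complex Hessian of $\Tr(\frac14W\bar W)^l$ is
$\frac l4\sum_{j,k}\sum_{p+r=l-1}\delta_j^p\delta_k^r|\dot W_{jk}|^2$. Summing the
power series of $F$, the coefficient of $|\dot W_{jk}|^2$ for $\rho$ is
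\[
\frac14\,\frac{G(\delta_j)-G(\delta_k)}{\delta_j-\delta_k}=\frac1{8(s_j+s_k)},
\]
where the quotient is a derivative if $\delta_j=\delta_k$. As $dd^c|z|^2$ is four
times the Euclidean area form, the metric of $\omega_I$ is
\[
\sum_{j,k}\Big(2(s_j+s_k)\,|\dot Z_{jk}|^2+\frac{|\dot W_{jk}|^2}{2(s_j+s_k)}\Big).
\]
The two coefficients are reciprocal. After a diagonal rescaling, the metric and
$\Theta$ therefore take the flat form $\sum(|z_l|^2+|w_l|^2)$ and
$\sum dz_l\wedge dw_l$. This gives the quaternionic relations.

Integrability follows as in \cite{H}. The $(0,1)$ space of $I$ is the kernel of
the closed form $\omega_J+i\omega_K$, so it is involutive. The same holds
cyclically for $J$ and $K$.
\end{proof}

\begin{remark}
In \cite{BG} the potential is $\frac12\Tr\big(A\cdot f(\Xi)A\big)$, where
$f(x)=-F(-x)/x$ and $\Xi$ is the curvature operator $-J\,R(JA,A)$. For $\AC$ this
operator is $C\mapsto-\frac12(A^2C+CA^2)$. On odd polynomials in $A$ it is
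multiplication by $-A^2$, so their potential is $\rho$. Their domain, where the
eigenvalues of $\Xi$ have modulus less than $1$, is $\mathcal V$.
\end{remark}

\begin{lemma}\label{dc}
On $\mathcal V$ we have $d\rho(\dot J,\dot A)=\frac12\Tr(B\dot A)$ and
$d^c\rho(\dot J,\dot A)=\frac12\Tr(BJ\dot A)$.
\end{lemma}

\begin{proof}
The first formula holds because $B=2AF'(A^2)$. Both sides of the second are
invariant under $\Sp$ and under $A\mapsto-A$. We may thus work at $Z=0$, and both
sides are invariant under $(Z,W)\mapsto(-Z,W)$. So both vanish on the $Z$
directions. On the $W$ directions $I\dot A=-J\dot A$, and the first formula
applies.
\end{proof}

\section{The infinite-dimensional reduction}\label{sec:red}

\subsection{The hyperk\"ahler structure}

\begin{proof}[Proof of Theorem \ref{HK}]
A symplectic frame at $p\in M$ identifies the value of $(J,\alpha)\in\mathcal U$
at $p$ with a point of $\mathcal V$. So each invariant form or metric $\beta$ on
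$\mathcal V$ gives a form or metric $\int_M\beta$ on $\mathcal U$, whatever frames
are used. Likewise $I,J,K$ act pointwise on tangent vectors to $\mathcal U$. These
tensors inherit the quaternionic relations. They are $\mathcal G$-invariant,
because a symplectomorphism preserves symplectic frames and volume.

For forms we have
\begin{equation}\label{dint}
d\int_M\beta=\int_Md\beta .
\end{equation}
Indeed, it suffices to check this on a finite-dimensional family $\sigma$ in
$\mathcal U$. There $\sigma^*\int_M\beta=\int_{p\in M}\sigma_p^*\beta$, and we can
differentiate under the integral.

Thus the three K\"ahler forms are closed. The Nijenhuis tensors vanish by the
last paragraph of the proof of Proposition \ref{fibre}. (As in \cite{SS1}, this
is the meaning of integrability in infinite dimensions.) By definition
$\Omega=\int_M\omega_{\AC}$, and the tautological form $\bm\tau$ of $T^*\J$ is the
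integral of that of $T^*\AC$. So \eqref{dint} gives
$\int_M\Theta=-d\bm\tau=\bm\Theta$.
\end{proof}

\subsection{The Hamiltonian action}

\begin{proof}[Proof of Theorem \ref{Ham}]
A function $h$ acts by $\hat h=(\Lie_{X_h}J,\Lie_{X_h}\alpha)$. If $\chi$ is an
invariant $1$-form, then $h\mapsto\chi(\hat h)$ is equivariant, and Cartan's
formula gives $d(\chi(\hat h))=-\hat h\lrcorner\,d\chi$. Apply this to
$\chi=-\bm\tau$, for which $d\chi=\bm\Theta$, and to $\chi=\int_Md^c\rho$, for
which $d\chi=\bm{\Omega_I}-\pi^*\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Let $V=X_h$ and $\gamma(v)=\frac12\Tr(BJ\nabla_vA)$. We have $AB=BA=1-S$, and $J$
anticommutes with $A$ and $B$. Lemma \ref{dc} and \eqref{Lie} therefore give
\[
\int_Md^c\rho(\hat h)=\int_M\Big(\gamma(V)-\Tr\big((1-S)J\circ\nabla V\big)\Big)
=\int_Mg\big(V,\ \gamma^\sharp+\nabla^*((1-S)J)\big),
\]
where we used that $(1-S)J$ is skew. Since $V=J\grad h$, this equals
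$\int_Mh\dv X$ with
\[
X=J\gamma^\sharp+J\nabla^*((1-S)J).
\]
So far $J$ need not be integrable. If it is, then $\nabla J=0$ and the second
term is $\nabla^*S$. Splitting into types, we also find
\[
\gamma=\tfrac i2\Tr(B^{0,1}\nabla A^{1,0})-\tfrac i2\Tr(B^{1,0}\nabla A^{0,1})
=i\,d\rho-i\Tr(B^{1,0}\nabla A^{0,1}).
\]
The $(1,0)$ part of $J\gamma^\sharp$ is $ig^{a\bar b}\gamma_{\bar b}\partial_a$,
and \eqref{X} follows.

Finally, \eqref{Lie} gives $\Lie_VJ=-\Hess h-J(\Hess h)J$. Hence
\[
\mathfrak m_{\bm\Theta}(h)=\int_M\Tr(\alpha^\intercal\Hess h)
=-\int_Mh\dv\nabla^*\alpha^\intercal ,
\]
and $\nabla^*\alpha^\intercal$ is the conjugate of $2\dbar^*A^{1,0}$.
\end{proof}

\section{The case of curves and surfaces}\label{sec:low}

\begin{corollary}
If $n=1$, then $S=\sqrt{1-\|\alpha\|^2/4}$ is a scalar and
\[
\mathfrak m_{\bm{\Omega_I}}=2(s-\hat s)+\Delta\log(1+S)
+\dv\frac{\Re\big(g(\nabla^a\alpha,\bar\alpha)\partial_a\big)}{2(1+S)} .
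\]
\end{corollary}

\begin{proof}
In \eqref{X}, use $\nabla^*S=-\grad S$ and $\rho+S=1+\log\frac{1+S}2$.
\end{proof}

For $n=2$, let $\delta^\pm$ be the eigenvalues of $A^2$ and let $\tilde A$ be the
adjugate of $A$. Put $r_\pm=\sqrt{4-4\delta^\pm}$ and
\[
\psi=\frac1{r_++r_-},\qquad\tilde\psi=\frac{\psi}{(2+r_+)(2+r_-)} .
\]

\begin{corollary}\label{surf}
If $n=2$ and $J$ is integrable, then
\begin{align*}
X={}&-\psi\grad\tfrac12\Tr A^2
+4\psi\Re\big(g(\nabla^aA^{0,1},A^{1,0})\partial_a\big)-2\nabla^*(\psi A^2)\\
&-4\Big(\tilde\psi\grad\det A
+4\tilde\psi\Re\big(g(\nabla^aA^{0,1},\tilde A^{1,0})\partial_a\big)
+2\det A\,\grad\tilde\psi\Big).
\end{align*}
\end{corollary}

\begin{proof}
On the $\delta^\pm$ eigenspace we have $\tilde A=\delta^\mp A$ and
$2\psi-8\tilde\psi\delta^\mp=2/(2+r_\pm)$. So $B=2\psi A-8\tilde\psi\tilde A$.
Consequently
\[
d\rho=\psi\,d(\tfrac12\Tr A^2)-4\tilde\psi\,d\det A,\qquad
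1-S=2\psi A^2-8\tilde\psi\det A .
\]
Substitute these in \eqref{X}.
\end{proof}

\begin{remark}
Theorem 1.4 of \cite{SS1} is printed with $\sqrt{4-2\delta^\pm}$ in place of
$r_\pm$. This is a slip in a constant: differentiating the formula for $\rho$
given there yields $r_\pm$, as does comparison with a product of curves. The
correction does not affect version (b). In version (c) it changes $\kappa$ from
$\frac12$ to $1$, and Theorem \ref{ruled} covers both values.
\end{remark}

\section{The equations on a ruled surface}\label{sec:ruled}

Write $\omega_\Sigma=ia\,dz\wedge d\bar z$, so that
$\partial_z\partial_{\bar z}\log a=a$. Let $\zeta$ be the fibre coordinate on
$T\Sigma$, and put $t=\log(a|\zeta|^2)$. Away from the zero and infinity sections
$\Sigma_0,\Sigma_\infty$ there are global dual frames
\[
\eta=dz/\zeta,\quad\theta=\partial t;\qquad
H=\zeta\big(\partial_z-(\partial_z\log a)\,\xi\big),\quad\xi=\zeta\partial_\zeta .
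\]

Put $b=1+m$, and for $x\in[1,b]$ put $y=x-1$. A \emph{profile} is a smooth
function $\phi$ on $[1,b]$, positive in the interior, with
\[
\phi(1)=\phi(b)=0,\qquad\phi'(1)=1,\qquad\phi'(b)=-1 .
\]
Define $x$ as a function of $t$ by $dx/dt=\phi$. Then $e^t$ is $y/(b-x)$ times a
positive smooth function of $x$, and $x$ is smooth on $M$.

We use the momentum construction \cite{HS}. It says that
\[
\omega=x\,\pi^*\omega_\Sigma+i\phi\,\theta\wedge\bar\theta
\]
extends to a K\"ahler form on $M$, with scalar curvature
\[
s=-D'/x,\qquad\text{where }D=x+(x\phi)' .
\]
Its class is the one in Theorem \ref{ruled}, with $c_1(\mathcal O(1))$ normalised
to be dual to $2\pi\Sigma_\infty$. Its volume form pushes forward to a multiple of
$x\,dx$. Since $D(1)=2$ and $D(b)=0$, we get $\hat s=4/(b^2-1)$. Hence
\begin{equation}\label{q}
x(s-\hat s)=(q-D)',\qquad\text{where }q=\frac{2(b^2-x^2)}{b^2-1}.
\end{equation}

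\subsection{The Higgs field and the complex moment map}

Consider the tensors
\[
E=e^t\,\bar\eta\otimes\xi=a\zeta^2\,d\bar z\otimes\partial_\zeta,\qquad
E'=\frac\phi x\,\bar\theta\otimes H .
\]
Both are smooth on $M$, because $\phi$ is a smooth multiple of $|\zeta|^2$ near
$\Sigma_0$ and of $|\zeta|^{-2}$ near $\Sigma_\infty$. They are orthogonal, and
each has squared norm $e^t\phi/x$. Lowering an index turns them into
$e^t\phi\,\bar\eta\otimes\bar\theta$ and $e^t\phi\,\bar\theta\otimes\bar\eta$, so
$E+E'$ is symmetric.

For a smooth real function $f$ on $[1,b]$, we take
\begin{equation}\label{Higgs}
A^{1,0}=f(x)\,(E+\varepsilon E'),\qquad u=f^2e^t\phi/x ,
\end{equation}
with $\varepsilon=1$ in version (a) and $\varepsilon=0$ in versions (b) and (c).
Then $A^2=\varepsilon u$ and $\|A^{1,0}\|^2=(1+\varepsilon)u$, and $A$ is
compatible if $\varepsilon=1$. Now $e^t\phi$ is $y^2$ times a positive smooth
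function on $[1,b]$. So \emph{every $u$ which is $y^2$ times a positive smooth
function arises from some $f$}.

\begin{lemma}\label{complex}
Every field \eqref{Higgs} satisfies $\dv\dbar^*A^{1,0}=0$.
\end{lemma}

\begin{proof}
Orientation-preserving local isometries of $\Sigma$ lift to $M$ and preserve
$\omega$ and $A$. They act transitively on each level set of $x$. Hence
$\dv\dbar^*A^{1,0}$ is a function of $x$. The rotation
$\zeta\mapsto e^{i\vartheta}\zeta$ preserves $\omega$ and $x$, but multiplies
$A^{1,0}$ by $e^{i\vartheta}$. So this function is zero.
\end{proof}

\subsection{The real moment map}

Define $\nu$ and a function $N$ of $u$ as follows:
\[
\text{(a)}\ \ \nu=1,\ N=\sqrt{1-u};\qquad
\text{(b)}\ \ \nu=1,\ N=1-\frac u4;\qquad
\text{(c)}\ \ \nu=0,\ N=1-\frac{1-\sqrt{1-\kappa u}}{2\kappa}.
\]
In each version $N$ is analytic near $u=0$, with $N(0)=1$ and $N_u(0)<0$. Below,
$N'$ is the derivative of $N(u(x))$ with respect to $x$.

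\begin{proposition}\label{real}
The pair $(\omega,A)$ solves \eqref{HcscK} provided that
\begin{equation}\label{ODE}
N\,D+\nu\,x\phi\,N'=q .
\end{equation}
\end{proposition}

\begin{proof}
The symmetry used in Lemma \ref{complex} shows that $\dv X$ and $dx(X)$ are
functions of $x$. Integrating by parts against functions of $x$ gives
$x\dv X=(x\,dx(X))'$. By \eqref{q} and Lemma \ref{complex}, it is enough to have
\begin{equation}\label{first}
D-q=\tfrac12\,x\,dx(X).
\end{equation}

We have $\grad x=\xi+\bar\xi$, so $dx(\grad k)=2\phi k'$ for any function $k(x)$.
The rotation is generated by $K=J\grad x=i(\xi-\bar\xi)$, and
$\Lie_KA^{1,0}=iA^{1,0}$. Since
\[
i\partial\dbar x=\phi\,\pi^*\omega_\Sigma+i\phi\phi'\,\theta\wedge\bar\theta,
\]
the endomorphism $\nabla K$ has eigenvalues $i\phi/x$ on $H$ and $i\phi'$ on
$\xi$. So \eqref{Lie} gives
\[
\nabla_KA^{1,0}=i\,(1+\phi'+\phi/x)\,A^{1,0}=i\,(D/x)\,A^{1,0}.
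\]
Writing $2\xi=\grad x-iK$, we obtain
\[
dx(Y)=2\Re\,g(\nabla_\xi A^{1,0},A^{0,1})=(1+\varepsilon)\,(\phi u'+uD/x).
\]

In version (a), $S=N$ is a scalar and $\rho=2F(u)$. Thus \eqref{X} reads
$X=(Y-\grad u)/(1+N)-\grad N$. In the three versions, $\frac12x\,dx(X)$ is
therefore respectively
\[
\frac{uD}{1+N}-x\phi N',\qquad\frac{uD+x\phi u'}4,\qquad
\frac{uD}{2(1+\sqrt{1-\kappa u})}.
\]
Each of these equals $(1-N)D-\nu x\phi N'$, so \eqref{first} is \eqref{ODE}.
\end{proof}

\subsection{Solutions by quadrature}

\begin{proof}[Proof of Theorem \ref{ruled}(i)]
Direct integration gives
\begin{equation}\label{ineq}
m<\int_1^bq\,dx=\frac{2m(2m+3)}{3(m+2)},\qquad
\int_1^b(x-q)\,dx=\frac{m^2(3m+4)}{6(m+2)}>0 .
\end{equation}

\emph{Versions (a) and (b).} With $R=xN$, equation \eqref{ODE} is
$(R\phi)'=q-R$. Take
\[
R=1+\frac y{1+cy},\qquad\phi=\frac1R\int_1^x(q-R).
\]
As $c$ goes from $0$ to $\infty$, the integral $\int_1^bR$ decreases from
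$\int_1^bx$ to $m$. By \eqref{ineq} there is a $c>0$ with $\phi(b)=0$. Since
$q-R$ is strictly decreasing, $R\phi$ is strictly concave, so $\phi$ is positive
in the interior. Also $\phi'=q/R-1$ at the endpoints, which gives $\phi'(1)=1$
and $\phi'(b)=-1$. Thus $\phi$ is a profile. Finally
\[
N>0,\qquad1-N=\frac{c\,y^2}{x(1+cy)} .
\]
Hence $u=1-N^2<1$ in version (a), and $u=4(1-N)$ in version (b), are $y^2$ times
positive smooth functions.

\emph{Version (c).} Equation \eqref{ODE} is $(x\phi)'=q/N-x$. Take
\[
N=\frac1{1+cy^2},\qquad\phi=\frac1x\int_1^x\big((1+cy^2)q-x\big),\qquad
c=\frac{\int_1^b(x-q)}{\int_1^by^2q}>0 .
\]
The boundary conditions for a profile hold. From $q\geq2(1-y/m)$ we get
$\int_1^by^2q\geq m^3/6$, so $cm$ stays bounded as $m\to0$. Therefore
$(x\phi)''\leq-\hat s+4cm<0$ for small $m$, and $\phi$ is a profile. Since
$cy^2=O(m)$, we can invert $N$ near $u=0$. The resulting $u$ is $y^2$ times a
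positive smooth function.
\end{proof}

\subsection{Closed Higgs fields}

\begin{proof}[Proof of Theorem \ref{ruled}(ii)]
We have $\dbar H=-E$ and $\dbar(H/x)=-(E+E')/x$. So the field \eqref{Higgs} is
$\dbar$-closed when $f$ is a constant multiple of $x^{-\varepsilon}$. Put
$y=m\lambda$ and $\phi=m\Phi(\lambda)$. For such $f$ we have
$u=c\,x^{-1-2\varepsilon}\Phi e^t$, where $c>0$ is an arbitrary constant.
Equation \eqref{ODE} becomes $\mathcal F=0$, where
\[
\mathcal F=N(u)\big(x(1+\Phi')+m\Phi\big)
+\nu\,uN_u(u)\big(x(1+\Phi')-(1+2\varepsilon)m\Phi\big)
-2(1-\lambda)\Big(1+\frac{m\lambda}{2+m}\Big)
\]
and $x=1+m\lambda$. This makes sense at $m=0$.

Let $\mathcal B$ be the real Banach algebra of bounded holomorphic functions on
$\{|\lambda|<2\}$ which are real on the real axis. Let $\mathcal B_0$ be the
subspace of functions vanishing at $0$ and $1$. Put $\sigma=\lambda(1-\lambda)$.
For $p\in\mathcal B_0$ with $\int_0^1p=0$, set $\Phi=\sigma+\int_0^\lambda p$.
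Then $\Phi=\sigma(1+\sigma w)$, where $p\mapsto w\in\mathcal B$ is linear and is
bounded by the maximum principle. Integrating $dt/d\lambda=1/\Phi$ gives, for a
suitable additive constant in $t$,
\[
\Phi e^t=\lambda^2(1+\sigma w)\exp\Big(-\int_0^\lambda\frac w{1+\sigma w}\Big).
\]
Hence $\mathcal F(p,c,m)$ is a smooth map into $\mathcal B$ near the origin. It
takes values in $\mathcal B_0$, because $u(0)=0$ and $\Phi(1)=1+\Phi'(1)=0$.

We have $\mathcal F(0,0,0)=0$, and the differential there is
\[
(p,c,m)\longmapsto p+2(1+\nu)N_u(0)\,c\,\lambda^2(1-\lambda)+2m\,\lambda(1-\lambda).
\]
Since $\int_0^1\lambda^2(1-\lambda)\neq0$, its restriction to the variables
$(p,c)$ is an isomorphism onto $\mathcal B_0$. The implicit function theorem gives
solutions $(p(m),c(m))$ tending to $0$ with $m$. Integrating the differential over
$[0,1]$ shows that
\[
c'(0)=-\frac2{(1+\nu)N_u(0)}>0 .
\]
So for small $m>0$ the constant $c$ is positive, $\phi$ is an analytic profile,
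and $u$ is small. Proposition \ref{real} completes the proof.
\end{proof}

\end{document}
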